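\documentclass[reqno,11pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb P}
\newcommand{\ps}{\hat p}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}{{\textsc{tv}}}
\newcommand{\tmix}{t_{\textsc{mix}}}

\begin{document}

\title[Random-cluster dynamics on random regular graphs: a short proof]{A short proof of fast mixing for random-cluster dynamics on random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanca and Gheissari proved that, for all $q\ge1$, $\Delta\ge3$ and $p$ below the tree uniqueness threshold $p_u(q,\Delta)$, the random-cluster Glauber dynamics on a random $\Delta$-regular graph on $n$ vertices has mixing time $\Theta(n\log n)$ with high probability. We give a short and elementary proof of this theorem.

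A first-moment count shows that after $O(n)$ steps the dynamics stops closing long cycles. For the next $\Theta(n\log n)$ steps it is then, with high probability, a product of chains on single edges and on disjoint short cycles. Both mixing bounds follow from this description, with constants that do not depend on $p$ or $q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite graph, and let $p\in(0,1)$ and $q\ge1$. The random-cluster model of Fortuin and Kasteleyn (see~\cite{Grimmett}) is the probability measure on sets $\omega\subseteq E$ of \emph{open} edges given by
\[
\pi_G(\omega)\ \propto\ p^{|\omega|}(1-p)^{|E|-|\omega|}q^{c(\omega)}\,,
\]
where $c(\omega)$ counts the components of $(V,\omega)$. Given the states of all other edges, an edge $e$ is open with probability
\begin{equation}\label{eq:rule}
\begin{cases}
p & \text{if the endpoints of $e$ are connected in $\omega\setminus\{e\}$,}\\[2pt]
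\ps:=\dfrac{p}{p+q(1-p)}\le p & \text{otherwise.}
\end{cases}
\end{equation}
The Glauber dynamics of the model, or \emph{FK-dynamics}, picks a uniformly random edge at each step and resamples it according to~\eqref{eq:rule}. Its mixing time $\tmix$ is the number of steps needed to come within total-variation distance $1/4$ of $\pi_G$ from the worst starting configuration.

We study this chain on random $\Delta$-regular graphs, for $p$ below the uniqueness threshold $p_u(q,\Delta)$ of the wired $\Delta$-regular tree (see Section~\ref{subsec:rc}). Our purpose is to give a simple proof of the following theorem, which is due, apart from the explicit constants, to Blanca and Gheissari~\cite{BG21}.

\begin{theorem}\label{thm:main}
Let $q\ge1$, $\Delta\ge3$ and $p<p_u(q,\Delta)$ be fixed. Let $\cG$ be a uniformly random $\Delta$-regular graph with $n$ vertices and $m=\Delta n/2$ edges. With probability $1-o(1)$, the FK-dynamics on $\cG$ has $\tmix=\Theta(n\log n)$. More precisely,
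\[
\big(\tfrac12-o(1)\big)\,m\log n\ \le\ \tmix\ \le\ \big(1+o(1)\big)\,m\log n\,.
\]
\end{theorem}

The proof in~\cite{BG21} first shows that the dynamics breaks into small clusters, by revealing the graph and the configuration together and comparing with a size-dependent branching process. It then localizes to balls of radius nearly $\frac12\log_{\Delta-1}n$ by censoring. On these balls it proves a log-Sobolev inequality and a spatial mixing bound with the sharp rate. The lower bound needs a further coupling argument. In~\cite{BG23} the same authors extended this scheme to general degree sequences; there they work in continuous time and show that a constant burn-in time is enough. Recently, Blanca, Gheissari, Park and Zhang~\cite{BGPZ} used an entropy dichotomy to prove an optimal log-Sobolev inequality for the chain in Theorem~\ref{thm:main}, which also implies the $O(n\log n)$ bound. We do not recover these extensions.

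The work closest to ours in method is that of Blanca, Galanis, Goldberg, \v Stefankovi\v c, Vigoda and Yang~\cite{BGGSVY}, who build on an approach of Efthymiou~\cite{Efthymiou}. They show that $\pi_\cG$ can be approximately sampled by treating the short cycles exactly and percolating the remaining edges. Their analysis bounds the equilibrium probability that a given path is open and then sums over cycles. Our proof is a dynamical version of that idea.

\subsection*{Proof ideas}
By~\eqref{eq:rule}, the FK-dynamics differs from independent resampling only when the updated edge would complete an open cycle. Put $d=\Delta-1$. We show that after a short burn-in, a given long path of length $L$ is open with probability at most $\theta^L$, where $\theta<1/d$. A random regular graph has only about $d^L/(2L)$ cycles of length $L$ \emph{in total}, with no factor of $n$. So with high probability no update anywhere in the graph meets a long cycle, and only the few, disjoint, short cycles remain.

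For the path bound we compare with wired dynamics on trees of constant size, a device taken from~\cite{BG21}. The simplification is that we apply it along one fixed path in a fixed graph, where the trees are disjoint and their dynamics are independent. No revealing procedure, spatial mixing estimate, censoring inequality or functional inequality is needed.

\subsection*{Organization of paper}
Section~\ref{sec:prelim} contains the preliminaries. Section~\ref{sec:outline} states the two main estimates, and Section~\ref{sec:cycles} proves them. The upper and lower bounds of Theorem~\ref{thm:main} are deduced in Sections~\ref{sec:upper} and~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $p,q,\Delta$ are as in Theorem~\ref{thm:main}, $d=\Delta-1$, and $n$ is large with $\Delta n$ even. Implicit constants may depend on $p,q,\Delta$, but not on the graph. Paths and cycles do not repeat vertices, and their length is their number of edges.

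\subsection{Random $\Delta$-regular graphs}
Set
\[
\ell=\lceil(\log n)^{1/3}\rceil\qquad\text{and}\qquad M=\lfloor n^{1/3}\rfloor\,.
\]
A cycle is \emph{short} if its length is at most $\ell$, and \emph{long} otherwise. We need two standard first-moment properties of the random graph.

\begin{definition}
A $\Delta$-regular graph on $n$ vertices is \emph{good} if
\begin{enumerate}[(G1)]
\item every subgraph with $k\le\sqrt n$ vertices has at most $k+\frac{k}{2\ell}$ edges;
\item for every $3\le L\le M$, the number $N_L$ of cycles of length $L$ is at most $\ell Ld^L$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:good}
The random graph $\cG$ is good with probability $1-o(1)$.
\end{lemma}

\begin{proof}
The configuration model gives each vertex $\Delta$ half-edges and matches them uniformly at random. The result is simple with probability bounded away from zero, and conditionally on this it has the law of $\cG$~\cite{Bollobas}. So we may work in this model, where $s$ prescribed pairs of half-edges are all matched with probability at most $(\Delta n-2s)^{-s}$.

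If (G1) fails for some $k$, then some $k$ vertices span at least $k+j$ edges, where $j=\lfloor k/(2\ell)\rfloor+1\le k$. With $C=e^3\Delta^4$, this has probability at most
\[
\binom nk\binom{\Delta^2k^2}{k+j}n^{-(k+j)}
\le\Big(\frac{en}{k}\Big)^k\Big(\frac{e\Delta^2k}{n}\Big)^{k+j}
\le C^k\Big(\frac kn\Big)^j
\le\Big(\frac{C^{2\ell}}{\sqrt n}\Big)^j\le n^{-j/3}\,.
\]
Each $j\ge1$ arises from at most $2\ell$ values of $k$, so the sum over $k$ is $o(1)$.

For $3\le L\le M$ we have
\[
\mathbb E N_L\le \frac{(n\Delta d)^L}{2L}\,(\Delta n-2L)^{-L}\le\frac{d^L}{L}\,.
\]
By Markov's inequality, (G2) fails with probability at most $\sum_L 1/(\ell L^2)=o(1)$.
\end{proof}

\emph{From now on we fix a good graph $G=(V,E)$}, and write $\pi=\pi_G$. Two distinct short cycles with a common vertex would form a subgraph with $k<2\ell$ vertices and at least $k+1$ edges, contrary to (G1). Together with (G2), this shows that
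\begin{equation}\label{eq:short}
\text{the short cycles of $G$ are disjoint and contain $e^{O(\ell)}=n^{o(1)}$ edges in all.}
\end{equation}

\subsection{The random-cluster model}\label{subsec:rc}
To \emph{wire} a set of vertices is to identify them with one another. The rule~\eqref{eq:rule} holds for wired graphs too, with connections allowed to pass through the wiring.

Consider the complete $d$-ary tree of height $h$ with its leaves wired, and let $\varphi_h$ be the random-cluster probability that the root is connected to the leaves. All we use about the threshold $p_u(q,\Delta)$ is its defining property~\cite{Haggstrom} (see also~\cite[Lemma~33]{BGGSVY}):
\begin{equation}\label{eq:uniq}
\lim_{h\to\infty}\varphi_h=0\qquad\text{whenever } p<p_u(q,\Delta)\,.
\end{equation}
In~\cite{BG21} the root has $\Delta$ children instead. That version implies~\eqref{eq:uniq}: condition on one edge at the root being closed, an event of probability at least $1-p$.

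It follows that
\begin{equation}\label{eq:subcritical}
\ps<1/d\,.
\end{equation}
Indeed, take $p'\in(p,p_u(q,\Delta))$. By~\eqref{eq:rule}, the model with parameter $p'$ dominates independent percolation with the corresponding density $\ps'>\ps$. By~\eqref{eq:uniq} this percolation on the $d$-ary tree dies out, so $\ps'\le1/d$.

\subsection{Markov chain mixing times}\label{subsec:mixing}
We run the dynamics in continuous time. Each edge carries an independent rate-one Poisson clock, and each ring carries an independent uniform mark $U\in[0,1]$. When $e$ rings, it is set to open if $U$ is at most the probability in~\eqref{eq:rule}, and to closed otherwise. Let $X^x_t$ be the configuration at time $t$ started from $x$, with the same rings and marks used for every $x$. Since $\ps\le p$, updates preserve inclusion. Hence $X^0_t\subseteq X^x_t\subseteq X^1_t$, where $0$ and $1$ denote the all-closed and all-open configurations.

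Let $K_t\sim\mathrm{Poisson}(mt)$ be the number of rings up to time $t$. The configurations after successive rings form the discrete-time FK-dynamics, and are independent of $K_t$. Let $D(k)$ be the worst-case total-variation distance of that chain from $\pi$ after $k$ steps. For all $t$ and $k$,
\begin{equation}\label{eq:transfer}
\|\P(X^1_t\in\cdot)-\pi\|_\tv-\P(K_t<k)\ \le\ D(k)\ \le\ \P(X^0_t\ne X^1_t)+\P(K_t>k)\,.
\end{equation}
The left inequality holds because $D$ is non-increasing. The right one is the coupling bound: if $X^0_t=X^1_t$ and $K_t\le k$, then all copies agree after $k$ steps. See~\cite{LP} for these standard facts.

\section{Proof outline}\label{sec:outline}

The argument has two stages.

\medskip\noindent\textbf{Stage I.}
After a constant time, long paths are no more likely to be open than in a subcritical percolation. This is the only place where~\eqref{eq:uniq} and~\eqref{eq:subcritical} are used.

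\begin{proposition}\label{prop:path}
There are constants $\theta<1/d$ and $T$, depending only on $p,q,\Delta$, such that for every $t\ge T$ and every path $\gamma$ in $G$ of length $L\in[\ell,M]$,
\[
\P(\gamma\subseteq X^1_t)\le\theta^L\,.
\]
\end{proposition}

\noindent\textbf{Stage II.}
Summing this bound over long cycles shows that the update rule becomes local, for all starting configurations at once.

\begin{proposition}\label{prop:product}
The following event $\cE$ has probability $1-o(1)$. In every copy $X^x$, each ring during $[T,T+2\log n]$, at an edge $e$ and with mark $U$, acts as follows.
\begin{enumerate}[(a)]
\item If $e$ lies on no short cycle, it is set to open if and only if $U\le\ps$.
\item If $e$ lies on a short cycle $C$, it is set to open if and only if either $U\le\ps$, or $U\le p$ and all other edges of $C$ are open.
\end{enumerate}
\end{proposition}

Rules (a) and (b) describe independent chains on single edges and on disjoint short cycles. Theorem~\ref{thm:main} then reduces to coupon collecting.

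\section{The FK-dynamics quickly stops closing long cycles}\label{sec:cycles}

\subsection{Open paths in a wired tree}
Let $\cT_h$ be the tree of depth $h$ in which the root has one child and every other vertex of depth less than $h$ has $d$ children. Its \emph{boundary} consists of the root and the leaves. Let $\mu_h$ be the random-cluster measure on $\cT_h$ with the whole boundary wired together. By the \emph{wired dynamics} on $\cT_h$ we mean the continuous-time FK-dynamics for $\mu_h$, started with all edges open.

\begin{lemma}\label{lem:tree}
For every $\theta_0>\ps$ there exist $r$ and $T$ such that, for all $t\ge T$, each root-to-leaf path of $\cT_r$ is open at time $t$ in the wired dynamics with probability at most $\theta_0^r$.
\end{lemma}

\begin{proof}
Let $e$ be the edge at the root of $\cT_h$, and let $a_h=\mu_h(e\text{ is open})$. Let $A$ be the event that the lower endpoint of $e$ is connected to a leaf without using $e$. By~\eqref{eq:rule},
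\[
a_h=\ps+(p-\ps)\mu_h(A)\,,\qquad
(1-p)\mu_h(A)=\mu_h(A,\ e\text{ is closed})\le\mu_h(A\mid e\text{ is closed})=\varphi_{h-1}\,.
\]
Thus $a_h\to\ps$ by~\eqref{eq:uniq}.

Now let $e_1,\dots,e_r$ be a root-to-leaf path in $\cT_r$. The edge $e_i$ and the edges below it form a copy of $\cT_{r-i+1}$, which meets the rest of the tree only in its boundary. If $e_1,\dots,e_{i-1}$ are open, then this boundary is wired together, so the conditional law on the copy is $\mu_{r-i+1}$. Therefore
\[
\mu_r(e_1,\dots,e_r\text{ are open})=a_ra_{r-1}\cdots a_1\,.
\]
Since $a_h\to\ps<\theta_0$, we can fix $r$ for which this product is strictly less than $\theta_0^r$. The wired dynamics on $\cT_r$ is a finite irreducible chain, so its law converges to $\mu_r$. This gives $T$.
\end{proof}

\subsection{Open paths in the graph}
We cover a path by copies of $\cT_r$, and discard the few that are spoiled by cycles.

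\begin{proof}[\textbf{\emph{Proof of Proposition~\ref{prop:path}}}]
Using~\eqref{eq:subcritical}, fix $\ps<\theta_0<\theta<1/d$, and take $r$ and $T$ from Lemma~\ref{lem:tree}. Write $\gamma=(v_0,\dots,v_L)$. For $1\le j\le\lfloor L/r\rfloor$, let $\gamma_j$ be the segment from $v_{(j-1)r}$ to $v_{jr}$. Define the \emph{block} $B_j$ to be the set of edges used by the non-backtracking walks of length $r$ in $G$ that have the same first step as $\gamma_j$. Then $\gamma_j\subseteq B_j$ and $|B_j|\le1+d+\dots+d^{r-1}\le d^r$. By reversing the walks, we see that each edge lies in at most $2d^r$ blocks.

Let $H$ be the union of $\gamma$ and the blocks. It is a connected graph on $k=O(L)$ vertices, and $k\le\sqrt n$ because $L\le M$. Extend $\gamma$ to a spanning tree $S$ of $H$. By (G1), at most $1+k/(2\ell)=O(L/\ell)$ edges of $H$ lie outside $S$. Call a block \emph{clean} if it is contained in $S$. Then all but $O(L/\ell)$ blocks are clean, so the number $J$ of clean blocks satisfies
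\begin{equation}\label{eq:clean}
rJ\ge L-r-O(L/\ell)=\big(1-O(1/\ell)\big)L\,.
\end{equation}

Root $S$ at $v_0$. In a rooted tree, a non-backtracking walk whose first step leads away from the root keeps moving away from it. So a clean block $B_j$ is a copy of $\cT_r$ lying between depths $(j-1)r$ and $jr$ of $S$, and $\gamma_j$ is one of its root-to-leaf paths. In particular, \emph{distinct clean blocks have no edge in common}.

On each clean block $B_j$, run the wired dynamics $Y^j$ using the rings and marks of the edges of $B_j$. These chains are independent, since the blocks are edge-disjoint. We claim that
\[
X^1_t\cap B_j\subseteq Y^j_t\qquad\text{for all }t\,.
\]
This holds at time $0$. Suppose that it holds just before a ring of $e\in B_j$, and that the endpoints of $e$ are joined in $X^1$ by an open path avoiding $e$. A non-boundary vertex of $B_j$ has all its $\Delta$ edges in $B_j$, so the path can leave and re-enter $B_j$ only at boundary vertices. These are wired together, so the endpoints of $e$ are also connected without $e$ in $Y^j$. Thus if $X^1$ uses the probability $p$ in~\eqref{eq:rule}, so does $Y^j$, and the update preserves the inclusion.

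By the claim, independence, Lemma~\ref{lem:tree} and~\eqref{eq:clean}, for $t\ge T$ and large $n$,
\[
\P(\gamma\subseteq X^1_t)\le\prod_{j:\,B_j\text{ clean}}\P(\gamma_j\subseteq Y^j_t)\le\theta_0^{rJ}\le\theta^L\,.\qedhere
\]
\end{proof}

\subsection{Summing over long cycles}

\begin{proof}[\textbf{\emph{Proof of Proposition~\ref{prop:product}}}]
Call an edge $e$ \emph{exposed} at time $t$ if it lies on a long cycle whose other edges are all open in $X^1_t$. If this cycle has length $L\le M$, its other edges form an open path of length $L-1\ge\ell$. If it is longer, they contain an open path of length $M$, and $G$ has at most $n\Delta d^{M-1}$ paths of that length. By Proposition~\ref{prop:path} and (G2), the expected number of exposed edges at any time $t\ge T$ is at most
\[
\sum_{\ell<L\le M}LN_L\,\theta^{L-1}+m\cdot n\Delta d^{M-1}\theta^M
\ \le\ \frac{\ell}{\theta}\sum_{L>\ell}L^2(d\theta)^L+O\big(n^2(d\theta)^M\big)
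\ =\ e^{-\Omega(\ell)}\,,
\]
since $d\theta<1$. Each edge rings at rate one, independently of the past. So the expected number of rings in $[T,T+2\log n]$ at edges that are exposed just before they ring is at most $2\log n\cdot e^{-\Omega(\ell)}=o(1)$.

Suppose that there is no such ring, and consider an update of $e$ in a copy $X^x$ during this interval. The endpoints of $e$ are connected without $e$ exactly when some cycle through $e$ has all its other edges open in $X^x$. Since $X^x\subseteq X^1$ and $e$ is not exposed, any such cycle is short. By~\eqref{eq:short}, $e$ lies on at most one short cycle. Hence~\eqref{eq:rule} reduces to (a) and (b).
\end{proof}

\section{Proof of fast mixing}\label{sec:upper}

Fix $\eps\in(0,\frac14)$ and let $t_+=T+(1+\eps)\log n$. Let $E_0$ be the set of edges that lie on no short cycle.

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:main}: upper bound}}]
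We show that $X^0_{t_+}=X^1_{t_+}$ with probability $1-o(1)$. Every edge rings during $[T,t_+]$, except with probability at most $mn^{-1-\eps}=o(1)$. If this happens and $\cE$ holds, then by (a), in every copy,
\begin{equation}\label{eq:last-mark}
\text{an edge of $E_0$ is open at time $t_+$ if and only if its last mark is at most $\ps$.}
\end{equation}
So the copies agree on $E_0$.

Next let $C$ be a short cycle, and fix an edge $f\in C$. Say that $C$ is \emph{reset} in the time window $[s,\,s+1+\log(2\ell)]$ if
\begin{itemize}
\item during $[s,s+1]$, the edge $f$ rings exactly once, with a mark larger than $p$; and
\item during the rest of the window, $f$ does not ring and every other edge of $C$ does.
\end{itemize}
This event depends only on the rings and marks in the window, and has probability at least
\[
\frac{1-p}{e}\cdot\frac1{2\ell}\cdot\Big(1-\frac{\ell}{2\ell}\Big)=\Omega(1/\ell)\,.
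\]
Suppose that $\cE$ holds and that $C$ is reset in a window inside $[T,t_+]$. Then $f$ is closed in every copy throughout the second part of the window. By (b), every other edge of $C$ is updated there according to whether $U\le\ps$. So all copies agree on $C$ at the end of the window. Rule (b) looks only at $C$, so they still agree on $C$ at time $t_+$.

The interval $[T,t_+]$ contains $\Omega(\ell^3/\log\ell)$ disjoint windows. The probability that $C$ is reset in none of them is therefore at most $\exp(-\Omega(\ell^2/\log\ell))$. By~\eqref{eq:short} there are only $e^{O(\ell)}$ short cycles, so with probability $1-o(1)$ all of them are reset.

Together with Proposition~\ref{prop:product}, this gives $\P(X^0_{t_+}\ne X^1_{t_+})=o(1)$. For $k=\lceil(1+2\eps)m\log n\rceil$, Chebyshev's inequality gives $\P(K_{t_+}>k)=o(1)$. Hence $D(k)=o(1)$ by~\eqref{eq:transfer}, and $\tmix\le k$. As $G$ was any good graph and $\eps$ was arbitrary, the upper bound follows from Lemma~\ref{lem:good}.
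\end{proof}

\section{Matching lower bound on the mixing time}\label{sec:lower}

As for the random walk on the hypercube (see~\cite[Chapter~7]{LP}), the number of open edges serves as a distinguishing statistic.

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:main}: lower bound}}]
Let $Z_t$ start with all edges open and use the same rings and marks, but set a ringing edge to open if and only if $U\le\ps$. Then $Z_t\subseteq X^1_t$, and
\begin{equation}\label{eq:Z}
|Z_t|\sim\mathrm{Bin}\big(m,\ \ps+(1-\ps)e^{-t}\big)\,,
\end{equation}
which has variance at most $m$. Consider the event
\[
F=\big\{\omega:\ |\omega|\ge\ps\,m+n^{(1+\eps)/2}\big\}\,.
\]

Start a copy from $x\sim\pi$, independently of the clocks, so that $X^x_{t_+}\sim\pi$. By~\eqref{eq:last-mark}, with probability $1-o(1)$ it agrees with $Z_{t_+}$ on $E_0$, and then $|X^x_{t_+}|\le|Z_{t_+}|+n^{o(1)}$ by~\eqref{eq:short}. The mean of $|Z_{t_+}|$ is $\ps\,m+o(1)$, so Chebyshev's inequality gives $\pi(F)=o(1)$.

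At time $t_-=(\frac12-\eps)\log n$, on the other hand, the mean in~\eqref{eq:Z} is $\ps\,m+\Theta(n^{1/2+\eps})$. By Chebyshev's inequality again,
\[
\P(X^1_{t_-}\in F)\ge\P(Z_{t_-}\in F)=1-o(1)\,.
\]
For $k=\lfloor(\frac12-2\eps)m\log n\rfloor$ we have $\P(K_{t_-}<k)=o(1)$. Hence $D(k)=1-o(1)$ by~\eqref{eq:transfer}, and $\tmix>k$. Lemma~\ref{lem:good} completes the proof, since $\eps$ was arbitrary.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BGGSVY}
A.~Blanca, A.~Galanis, L.~A. Goldberg, D.~\v Stefankovi\v c, E.~Vigoda, and K.~Yang.
Sampling in uniqueness from the Potts and random-cluster models on random regular graphs.
\emph{SIAM J. Discrete Math.}, 34, 2020. arXiv:1804.08111.

\bibitem{BG21}
A.~Blanca and R.~Gheissari.
Random-cluster dynamics on random regular graphs in tree uniqueness.
\emph{Comm. Math. Phys.}, 386, 2021. arXiv:2008.02264.

\bibitem{BG23}
A.~Blanca and R.~Gheissari.
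Sampling from Potts on random graphs of unbounded degree via random-cluster dynamics.
\emph{Ann. Appl. Probab.}, 33, 2023. arXiv:2107.10246.

\bibitem{BGPZ}
A.~Blanca, R.~Gheissari, H.~Park, and X.~Zhang.
Rapid mixing of Potts Glauber dynamics throughout uniqueness.
Preprint, 2026. arXiv:2610.42059.

\bibitem{Bollobas}
B.~Bollob\'as.
A probabilistic proof of an asymptotic formula for the number of labelled regular graphs.
\emph{European J. Combin.}, 1:311--316, 1980.

\bibitem{Efthymiou}
C.~Efthymiou.
A simple algorithm for sampling colorings of $G(n,d/n)$ up to the Gibbs uniqueness threshold.
\emph{SIAM J. Comput.}, 45, 2016.

\bibitem{Grimmett}
G.~Grimmett.
\emph{The Random-Cluster Model}. Springer, 2006.

\bibitem{Haggstrom}
O.~H\"aggstr\"om.
The random-cluster model on a homogeneous tree.
\emph{Probab. Theory Related Fields}, 104:231--253, 1996.

\bibitem{LP}
D.~A. Levin and Y.~Peres.
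\emph{Markov Chains and Mixing Times}, second edition. American Mathematical Society, 2017.

\end{thebibliography}

\end{document}
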